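\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\as}{a_{\rm s}}
\newcommand{\nf}{n_{\!f}}
\newcommand{\MSb}{$\overline{\rm MS}$}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Splitting Functions at Small $x$: Leading Logarithms at All Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We resum the highest logarithms $x^k\ln^{2n}\!x$ of the unpolarized and helicity-dependent N$^n$LO splitting functions at all powers $k$, for any number of colours and flavours. Apart from $k=0$, the existing singlet resummations cover only every second power. We derive evolution equations for all $k$ from $t$-channel unitarity, the infrared factorization of amplitudes and the usual double-logarithmic power counting. The results hold in the \MSb\ scheme, except for two singlet matrices of which we obtain the eigenvalues. We also find that the $x^1$ terms of the unpolarized singlet matrix and the $x^0$ terms of the polarized one have the same eigenvalues to all orders. Hence the known unpolarized four-loop functions can decide between two conflicting predictions for the small-$x$ helicity evolution.
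\end{abstract}

\section{Introduction: small-$x$ logarithms in the parton evolution}

Predictions for hadron colliders rely on transporting the parton densities between widely separated scales. This is done by the evolution equations
\begin{equation}
 \frac{d f_i}{d\ln\mu^2}=\sum_{j}P_{ij}\otimes f_j\,,\qquad
 P=\sum_{n\ge0}\as^{\,n+1}P^{(n)},\qquad \as=\frac{\alpha_{\rm s}}{4\pi}\,.
\end{equation}
When the field was reviewed in Ref.~\cite{Vogt07}, the kernels were known to three loops \cite{MVVns,VMVs}. Since then the polarized three-loop functions \cite{MVVpol} and, this year, the unpolarized four-loop functions \cite{GMSY,Sing4} have been computed. Beyond these orders, end-point logarithms are among the few exact pieces of information.

At small $x$, each power of $x$ comes with up to two more logarithms per order,
\begin{equation}\label{def}
 P^{(n)}(x)=\sum_k x^k\Big[\,p^{(n)}_k\,\frac{\ln^{2n}x}{(2n)!}+O(\ln^{2n-1}x)\Big].
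\end{equation}
The leading-logarithmic (LL) coefficient $p_k^{(n)}$ multiplies $\omega^{-2n-1}$, with $\omega=N+k$, in the moments $P^{(n)}(N)=\int_0^1dx\,x^{N-1}P^{(n)}(x)$. The LL limit is thus $\omega\to0$ at fixed $\as/\omega^2$.

The non-singlet function $P^+_{\rm ns}$ and the singlet matrix $P_{ij}$ are continued from even $N$, and we assign them the signature $\sigma=+1$. The functions $P^-_{\rm ns}$, the valence function $P^-_{\rm ns}+P^{\rm s}_{\rm ns}$ and the polarized matrix $\Delta P_{ij}$ are continued from odd $N$ and have $\sigma=-1$. We call the power $k$ \emph{right-signature} if $\sigma=(-1)^k$, and \emph{wrong-signature} otherwise.

The $k=0$ terms follow from infrared evolution equations, for $P^\pm_{\rm ns}$ \cite{KL,BV}, for $\Delta P_{ij}$ \cite{BER} and, very recently, for $P^{\rm s}_{\rm ns}$ \cite{Minamiguchi}. All right-signature powers have been resummed, also beyond LL, from the structure of the unfactorized structure functions \cite{DKMV}; see Ref.~\cite{Velizhanin} for planar ${\cal N}=4$ Yang--Mills theory. That method does not apply at wrong signature, and Ref.~\cite{MV26} notes the lack of predictions for these powers. The closest work is Ref.~\cite{APS}. In a study of subleading $\pi^2$ terms, it \emph{assumes} that the non-singlet equations of Ref.~\cite{KL} carry over to $N=-k$ with rescaled Born terms. An interchange of the two signatures at $N=-1$ had been met before for transversity \cite{KMSS}.

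Here we derive the LL equations for all $k$, for quarks and gluons. In the non-singlet case this justifies the assumption of Ref.~\cite{APS} at LL accuracy. The singlet results at the wrong-signature powers $k\ge1$, and the relation between unpolarized and polarized functions in Section~3, are new to the best of our knowledge. Our one assumption is the logarithmic power counting stated in Section~2.

\section{Two-parton amplitudes and anomalous dimensions}

A twist-two operator of spin $N$ creates a pair of partons with angular momentum $J=N$ and opposite helicities. The helicity difference is $\lambda=1$ for $q\bar q$ and $\lambda=2$ for $gg$. In the flavour-singlet case, the $C$-even pairs with even and odd $J$ belong to the unpolarized and the polarized operators, respectively.

Let $A$ be the scattering amplitude between such pairs, with $\lambda\le\lambda'$ and squared centre-of-mass energy $t$. Its infrared poles are subtracted at the scale $\mu$. It is a matrix in colour and flavour, with the partial waves
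\begin{equation}
 F_J=\int_0^1\!dy\;d^J_{\lambda\lambda'}(y)\,A\,,\qquad S_J=1+2\pi i\,F_J\,,\qquad y=-\frac st=\sin^2\frac\theta2\,.
\end{equation}
The Coulomb divergence of this integral does not depend on $J$ and is removed with the other infrared poles. At tree level the colour-singlet $F_J$ is the one-loop splitting matrix \cite{Zwiebel,CHW}.

At large $y$ the amplitude has the expansion
\begin{equation}\label{exp}
 A=h(y)\sum_{j\le1}y^{\,j-\lambda'}\big[\alpha_j(\ell_s,\tau)+\beta_j(\ell_u,\tau)\big],\qquad
 h=y^{(\lambda'-\lambda)/2}(1-y)^{(\lambda'+\lambda)/2},
\end{equation}
with integer $j$ and
\[
 \ell_s=\ln(-s/\mu^2)\,,\qquad \ell_u=\ln(s/\mu^2)\,,\qquad \tau=\ln(-t/\mu^2)\,.
\]
At each order $\alpha_j$ and $\beta_j$ are real polynomials. They carry the $s$- and $u$-channel cuts, respectively. We always set $\mu^2=|t|$ after taking derivatives.

We count logarithms as in Ref.~\cite{KL}, but for every $j$:
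\begin{quote}
A loop supplies at most two logarithms. It supplies at most one if its transverse momentum is tied to the scale $\mu$. A phase $i\pi$ counts as a logarithm.
\end{quote}
This rule underlies all infrared evolution equations. We do not prove it diagram by diagram.

Consider now $t$-channel unitarity at order $\as^{n+1}$, where $\alpha_j$ and $\beta_j$ have degree at most $2n$. For $t>0$ one has $\tau=-i\pi$, so the imaginary part of $F_J$ is $-\pi\,\partial_\tau F_J$ up to terms with two fewer logarithms. Here $\partial_\tau F_J$ denotes the partial wave of $\partial_\tau A$, taken at fixed $\ell_s$ and $\ell_u$. Its leading terms have $2n-1$ logarithms.

After the infrared subtraction, a cut through $m$ partons has $m-1$ loops tied to $\mu$. It gives at most
\[
 2(n-m+1)+(m-1)=2n-m+1
\]
logarithms, so only $m=2$ contributes at LL. Pairs with equal helicities do not enter either. For quarks they are excluded by chirality. For gluons the transition amplitudes start at one loop and have no logarithms there. Hence ${\rm Im}\,F_J=\pi F_JF_J^\dagger$, or
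\begin{equation}\label{unit}
 \partial_\tau F=-F^2 .
\end{equation}
This holds for each signature and colour channel at all large integer $J$, and therefore for the continuation to complex $J$.

The anomalous dimensions are the phases of the $S$-matrix \cite{CHW}. At our accuracy this relation takes a simple form. Let $\Phi$ be the matrix of two-parton form factors of the spin-$N$ operators. The above counting gives ${\rm Im}\,\Phi=\pi F\Phi$, i.e., $\partial_\tau\Phi=-F\Phi$. The renormalization of the operators gives $\partial_\tau\Phi=-\Phi P$. The infrared anomalous dimension of $\Phi$ and the running of the coupling add only terms of order $\as\sim\omega^2$ to this equation, while $P\sim\omega$. Thus, in the colour-singlet channel,
\begin{equation}\label{sim}
 P(N)=\Phi^{-1}F_{J=N}\,\Phi\qquad\mbox{at LL}.
\end{equation}
The eigenvalues of $P$ and $F$ therefore agree in any case. The LL terms of $\Phi$ are generated by the same two-parton cuts as $F$. So $\Phi$ drops out, and $F$ is the \MSb\ matrix itself, whenever the matrices entering these cuts commute.

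\section{Poles of the partial waves and a mirror relation}

To use Eq.~(\ref{unit}) at $J=-k+\omega$ we need the relation between the poles of $F$ and the expansion (\ref{exp}). The rotation matrices are, up to a sign,
\[
 d^J_{\lambda\lambda'}=\Big[\frac{(J+\lambda')!\,(J-\lambda')!}{(J+\lambda)!\,(J-\lambda)!}\Big]^{1/2}\,h(y)\;
 P^{(\lambda'-\lambda,\,\lambda'+\lambda)}_{J-\lambda'}(1-2y)\,.
\]
The Mellin integral of the Jacobi polynomials \cite{GR}, continued in $j$, then gives
\begin{equation}\label{jac}
 \int_0^1\!dy\;d^J_{\lambda\lambda'}\,h\,y^{\,j-\lambda'}
 =\sqrt{\pi_\lambda\pi_{\lambda'}}\;\frac{\Gamma(j-\lambda+1)}{\Gamma(\lambda'-j)}\,
 \frac{\Gamma(J-j)}{\Gamma(J+j+2)}\,,
\end{equation}
where $\pi_1=J(J+1)$ and $\pi_2=(J-1)J(J+1)(J+2)$.

We write $F=(\pi_{\lambda'}/\pi_\lambda)^{1/2}f$. This affects only the quark--gluon element. A diagonal similarity transformation removes its square root and leads to the usual basis of the splitting functions,
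\begin{equation}\label{basis}
 F_{qg}\propto(J-1)\,f_{qg}\,,\qquad F_{gq}\propto(J+2)\,f_{qg}\,.
\end{equation}
Near $J=-k$ each of these two factors either acts as a constant or makes the element subleading.

For $t>0$ we have $\ell_s=\ln y$, so the powers of $\ell_s$ are generated by $j\to j+\eta$ and differentiation at $\eta=0$. By Eq.~(\ref{jac}), $f$ then has a pole at $J=-k+\eta$ for every $k\ge-j$, with the residue
\begin{equation}\label{res}
 c_{kj}(\eta)=\pi_\lambda(-k+\eta)\,\frac{\Gamma(j-\lambda+1+\eta)}{\Gamma(\lambda'-j-\eta)}\;
 \frac{(-1)^{j+k}}{(j+k)!\;\Gamma(j-k+2+2\eta)}\,.
\end{equation}
For $k<-j$ we set $c_{kj}=0$.

This residue has a finite real limit $c_{kj}$ for $\eta\to0$. Indeed, the only possible singularity is the simple pole of the first Gamma function for $j\le\lambda-1$. In that case $-k\le\lambda-1$. If $k\le\lambda$, the pole is cancelled by a zero of $\pi_\lambda$. If $k>\lambda$, then $j-k+2\le0$ and it is cancelled by the last Gamma function.

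The remaining contributions follow from the Froissart--Gribov representation \cite{Collins}, i.e., the integral of the discontinuities of $A$ against the Jacobi function of the second kind. That function has only simple poles in $J$. All multiple poles of $f$ therefore come from large $y$ and are fixed by Eq.~(\ref{exp}). The terms with $\ell_u=\ln(-y)$ are obtained from those with $\ell_s$ by $y\to-y$. This multiplies the residue at $J=-k+\eta$ by $(-1)^{J+k}$, where $(-1)^J$ is to be read as $\sigma$.

Since $\ell^{\,m}$ is mapped to $\partial_\eta^m(\omega-\eta)^{-1}|_{\eta=0}=m!/\omega^{m+1}$, the highest poles are
\begin{equation}\label{map}
 f^\sigma(-k+\omega)=\sum_j c_{kj}\int_0^\infty\!d\ell\;e^{-\omega\ell}\,
 \big[\alpha_j(\ell)+\sigma(-1)^k\beta_j(\ell)\big].
\end{equation}
The sum over $j$ is finite. Derivatives of $c_{kj}(\eta)$ only give lower poles.

Equation~(\ref{map}) also holds for the simple poles at tree level. The Born amplitudes are combinations of $h/y$, $h/(1-y)$ and $h$. The first two are the $\eta\to0$ limits of $h\,y^{\eta-1}$ and $h\,(1-y)^{\eta-1}$, whose partial waves have only the moving poles just discussed. The last one is the $q\bar q$ annihilation term, which has no poles and $c_{kj}=0$.

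We thus find that, at every $k$, the right-signature wave is a fixed linear combination of the Laplace transforms of
\[
 R_j=\alpha_j+\beta_j\,,
\]
and the wrong-signature wave is the same combination of the transforms of
\[
 W_j=\alpha_j-\beta_j\,.
\]

A first consequence follows from comparing $k=0$ and $k=1$ in Eq.~(\ref{res}). The polynomial $\pi_\lambda$ is invariant under $J\to-1-J$ and has a simple zero at $J=0$. Hence $\pi_\lambda(-1+\eta)=-\pi_\lambda(\eta)\,[1+O(\eta)]$. For $j\ge0$ the last factor of Eq.~(\ref{res}) tends to $\pm(-1)^j/[\,j!\,(j+1)!\,]$, with the upper sign for $k=0$ and the lower one for $k=1$. For $j=-1$ there is no pole at $k=0$, and the residue at $k=1$ vanishes with $1/\Gamma(2\eta)$. Therefore $c_{1j}=c_{0j}$ for all $j$, and
\begin{equation}\label{mirror}
 f^{\,\sigma}(-1+\omega)=f^{\,-\sigma}(\omega)\qquad\mbox{at LL}.
\end{equation}
This is a perturbative counterpart of the symmetry $J\to-1-J$ of `nonsense' partial waves in Regge theory \cite{Collins}.

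Together with Eqs.~(\ref{sim}) and (\ref{basis}), the mirror relation (\ref{mirror}) implies to all orders
\begin{equation}\label{mirrorP}
 P^\pm_{\rm ns}\big|_{k=1}=P^\mp_{\rm ns}\big|_{k=0}\,,\qquad
 P_{ij}\big|_{k=1}\simeq\Delta P_{ij}\big|_{k=0}\,,\qquad
 \Delta P_{ij}\big|_{k=1}\simeq P_{ij}\big|_{k=0}\,.
\end{equation}
Here $\simeq$ means that the LL matrices, as functions of $\omega$, have the same trace and determinant. No evolution equation has been used for this result.

\section{Evolution equations at every power}

The dependence of $A$ on $\mu$ is given by the soft anomalous dimension \cite{dipole}, which holds at any scattering angle. Its $l$-loop term involves $l$ loops tied to $\mu$ and contributes at most $2n-l$ logarithms at order $\as^{n+1}$. Only its one-loop logarithms are therefore needed,
\begin{equation}\label{dip}
 \frac{\partial A}{\partial\ln\mu^2}=2\as\sum_{i<i'}{\bf T}_i\cdot{\bf T}_{i'}\,\ln\frac{\mu^2}{-s_{ii'}}\;A\,.
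\end{equation}
Let $(1,2)$ and $(3,4)$ be the two $t$-channel pairs, with $s=s_{13}=s_{24}$. The dipoles within each pair drop out at $\tau=0$. The sum of the $s$- and $u$-channel colour factors is
\[
 ({\bf T}_1+{\bf T}_2)\cdot({\bf T}_3+{\bf T}_4)=-{\bf T}_t^2\,,
\]
where ${\bf T}_t^2$ is the Casimir operator of the pair. Their difference is $({\bf T}_1-{\bf T}_2)\cdot({\bf T}_3-{\bf T}_4)$. It acts as $A\to-D^bAD^b$, where $D^b$ is the difference of the colour charges of the two partons of a pair.

The exact $u$-channel logarithm differs from $\ell_u$ by $\ln(1+t/s)$. This is a real power series without logarithms, so its effect is subleading at every power. With $L=(\ell_s+\ell_u)/2$ and $\Delta=\ell_s-\ell_u=\mp i\pi$ we obtain, cf.~Ref.~\cite{DelDuca},
\begin{equation}\label{rg}
 -(\partial_L+\partial_\tau)A=2\as\,{\bf T}_t^2\,L\,A+\as\,\Delta\,D^bAD^b
\end{equation}
separately for each $j$ in Eq.~(\ref{exp}).

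Now $\alpha_j+\beta_j=R_j(L)+\frac12\Delta\,W_j'(L)$, up to terms with $\Delta^2=-\pi^2$ and two fewer powers of $L$. The parts of Eq.~(\ref{rg}) that are even and odd in $\Delta$ then read
\begin{align}
 (\partial_L+\partial_\tau)\,R_j&=-2\as\,{\bf T}_t^2\,L\,R_j\,,\nonumber\\
 (\partial_L+\partial_\tau)\,W_j'&=-2\as\,{\bf T}_t^2\,L\,W_j'-2\as\,D^bR_jD^b .\label{RW}
\end{align}
These equations are linear and do not depend on $j$. We can therefore apply the map (\ref{map}) to them, for any $k$. It turns $\partial_L$ into $\omega$ and $L$ into $-\partial_\omega$. The non-linear term, which would mix different $j$, is then inserted directly in $J$-space by means of Eq.~(\ref{unit}).

The boundary terms at $L=0$ are given by the Born residues $M^{\rm r}$ and $M^{\rm w}$ of the right- and wrong-signature waves at $J=-k$. Their loop corrections enter the equations below at most as $\as^{n+1}/\omega$ with $n\ge1$, whereas the LL terms are $\as^{n+1}/\omega^{2n}$. Dividing the second line of Eq.~(\ref{RW}) by $\omega$, we arrive at
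\begin{align}
 \omega F^{\rm r}&=\as M^{\rm r}+2\as\,{\bf T}_t^2\,\partial_\omega F^{\rm r}+(F^{\rm r})^2,\label{Fr}\\
 \omega F^{\rm w}&=\as M^{\rm w}+\frac{2\as}{\omega}\,{\bf T}_t^2\,\partial_\omega(\omega F^{\rm w})
  -\frac{2\as}{\omega}\,D^bF^{\rm r}D^b+(F^{\rm w})^2 .\label{Fw}
\end{align}
The power $k$ enters only through the Born residues and the assignment of the signatures. For $k=0$ these are the equations of Refs.~\cite{KL,BER}.

It remains to project on the colour singlet, where ${\bf T}_t^2=0$. There the Born residue $M$ is the coefficient of $x^k$ in the one-loop splitting function. The operator $D^b$ maps a singlet pair onto an adjoint one, with the tensor $T^b$ for quarks and $f^{bcd}$ for gluons. The squared norms of these states are $4C_F$ and $4C_A$. With $G={\rm diag}(C_F,C_A)$, the singlet projection of $D^bF^{\rm r}D^b$ is thus
\[
 4\,G^{1/2}F^{\rm r}_{\rm adj}\,G^{1/2}\equiv4\,G\,Q\,,\qquad Q=G^{-1/2}F^{\rm r}_{\rm adj}\,G^{1/2}.
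\]

The adjoint wave has the opposite signature. However, $f^{bcd}$ also reverses the sign of the crossed Born diagrams. Hence its Born residue differs from $M$ only by colour factors. Relative to the singlet, these are $1-C_A/(2C_F)$ for $qq$, $(C_A/4C_F)^{1/2}$ for $qg$ and $gq$, and $1/2$ for $gg$. The Born residue of $Q$ is therefore, as in Ref.~\cite{BER} for $k=0$,
\begin{equation}\label{MA}
 M_A=\mat{\big(1-\frac{C_A}{2C_F}\big)M_{qq}}{\frac{C_A}{2C_F}\,M_{qg}}{\frac12M_{gq}}{\frac12M_{gg}} .
\end{equation}
In the non-singlet case only the $qq$ entries of $M$, $M_A$ and $G$ are kept. Identifying the singlet wave with $P$, in the sense of Eq.~(\ref{sim}), we finally have for every $k$
\begin{align}
 \mbox{right signature:}\quad&\omega P=\as M+P^2,\label{right}\\
 \mbox{wrong signature:}\quad&\omega P=\as M-\frac{8\as}{\omega}\,GQ+P^2,\qquad
 \omega Q=\as M_A+2C_A\as\,\partial_\omega Q+Q^2 .\label{wrong}
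\end{align}

\section{Solutions, checks and higher-order predictions}

Equation~(\ref{right}) gives
\begin{equation}\label{cat}
 p^{(n)}_k={\cal C}_n\,M^{n+1},\qquad {\cal C}_n=\frac1{n+1}\binom{2n}{n}\,,
\end{equation}
which reproduces the LL results of Ref.~\cite{DKMV}.

Equations~(\ref{wrong}) are solved as for $k=0$ \cite{KL,BER}. All coefficients of $Q$ are polynomials in $M_A$ and commute. With $z=\omega/(2C_A\as)^{1/2}$, the substitution $Q=2C_A\as\,\partial_\omega\ln Y$ leads to Hermite's equation $Y_{zz}-zY_z+\nu Y=0$ with $\nu=M_A/(2C_A)$. The solution with $Q\to\as M_A/\omega$ at large $\omega$ involves a parabolic cylinder function,
\begin{equation}\label{closed}
 Q=2C_A\as\,\partial_\omega\ln\big[e^{z^2/4}D_\nu(z)\big]\,,\qquad
 P=\frac\omega2\Big\{1-\Big[1-\frac{4\as}{\omega^2}\Big(M-\frac{8\,GQ}{\omega}\Big)\Big]^{1/2}\Big\}\,.
\end{equation}
The wrong-signature coefficients $w_n\equiv p_k^{(n)}$ follow from $w_0=M$, $q_0=M_A$ and
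\begin{equation}\label{rec}
 q_{n+1}=\sum_{i=0}^nq_i\,q_{n-i}-2(2n+1)\,C_A\,q_n\,,\qquad
 w_{n+1}=\sum_{i=0}^nw_i\,w_{n-i}-8\,G\,q_n\,.
\end{equation}

We first consider the non-singlet case. The one-loop function is $2C_F\,p_{qq}(x)$ with $p_{qq}(x)=2/(1-x)-1-x$. Hence $M=\rho\,C_F$, with $\rho=2$ for $k=0,1$ and $\rho=4$ for $k\ge2$. Writing $r_n(\rho)={\cal C}_n(\rho C_F)^{n+1}$, the sum over $k$ yields the complete coefficient of the highest logarithm,
\begin{equation}\label{ns}
 P^{(n)+}_{\rm ns}(x)=\frac{\ln^{2n}x}{(2n)!}\Big[\,r_n(2)+x\,w_n(2)+\frac{x^2}{1-x^2}\big\{r_n(4)+x\,w_n(4)\big\}\Big]+\ldots\,.
\end{equation}
The result for $P^{(n)-}_{\rm ns}$ is obtained by $r_n\leftrightarrow w_n$. With $\delta=C_A-2C_F$, Eq.~(\ref{rec}) gives
\begin{align}
 w_1(2)&=4C_F^2+8C_F\delta\,,\qquad\qquad w_2(2)=16C_F^3-24C_F\delta^2,\nonumber\\
 w_3(2)&=80C_F^4+448C_F^3\delta+512C_F^2\delta^2+192C_F\delta^3,\nonumber\\
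 w_4(2)&=448C_F^5-5632C_F^4\delta-13760C_F^3\delta^2-10176C_F^2\delta^3-2376C_F\delta^4
\end{align}
and
\begin{align}
 w_1(4)&=16\,C_F(C_A-C_F)\,,\qquad w_2(4)=64\,C_F(C_A-C_F)(2C_F-\delta)\,,\nonumber\\
 w_3(4)&=128\,C_F(C_A-C_F)\,(10C_F^2+4C_F\delta+5\delta^2)\,,\nonumber\\
 w_4(4)&=256\,C_F(C_A-C_F)\,(56C_F^3-36C_F^2\delta-82C_F\delta^2-37\delta^3)\,.
\end{align}

These expressions can be checked at all $k$ against Eqs.~(4.6) and (4.9) of Ref.~\cite{MVVns}. There the coefficients of $\frac12\ln^2x$ in $P_{\rm ns}^{(1)+}$ and of $\frac1{24}\ln^4x$ in $P_{\rm ns}^{(2)+}$ are
\begin{align*}
 &4C_FC_A\,[\,p_{qq}(x)-p_{qq}(-x)]+4C_F^2\,[\,2p_{qq}(-x)-1-x]\,,\\[1mm]
 &16C_F^3\,[\,6p_{qq}(-x)-2p_{qq}(x)-3(1-x)]+16C_F^2C_A\,[\,5p_{qq}(x)-5p_{qq}(-x)-4x]\\
 &\qquad+8C_FC_A^2\,[\,2p_{qq}(-x)-2p_{qq}(x)+x]\,.
\end{align*}
Both agree with Eq.~(\ref{ns}) for all $x$ and all colour factors. At four loops, $w_3(2)/6!$ equals the exact $x^0$ coefficient of $P_{\rm ns}^{(3)-}$ in Eq.~(3.16) of Ref.~\cite{MV26}.

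We now turn to the singlet case. The one-loop functions give the unpolarized residues $M_k$ and the polarized residues $\Delta M_k$,
\begin{gather}
 M_{-1}=\mat00{4C_F}{4C_A},\quad M_0=\mat{2C_F}{2\nf}{-4C_F}{-4C_A},\quad
 M_1=\mat{2C_F}{-4\nf}{2C_F}{8C_A},\nonumber\\
 M_2=\mat{4C_F}{4\nf}00,\quad \Delta M_0=\mat{2C_F}{-2\nf}{4C_F}{8C_A},\quad
 \Delta M_1=\mat{2C_F}{4\nf}{-2C_F}{-4C_A},\nonumber\\
 M_{k\ge3}=\Delta M_{k\ge2}={\rm diag}\,(4C_F,\,4C_A)\,.\label{Mk}
\end{gather}
The pairs $(M_1,\Delta M_0)$ and $(\Delta M_1,M_0)$ are conjugate by ${\rm diag}(2,1)$. So the solutions (\ref{cat}) and (\ref{closed}) satisfy the mirror relation (\ref{mirrorP}).

At the wrong-signature power $k=-1$ one has $M_A^2=2C_AM_A$ and $8GM_A=M^2$. The exact solution of Eqs.~(\ref{wrong}) is then $Q=\as M_A/\omega$ and $P=\as M/\omega$. This recovers, to all orders, the known absence of double logarithms in the $1/x$ terms.

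For $k\ge3$, and for $k\ge2$ in the polarized case, all matrices are diagonal, and the results hold in \MSb. The pure-singlet and off-diagonal functions have no LL terms at these powers. The gluon entry $M=4C_A$ again satisfies $M_A^2=2C_AM_A$ and $8GM_A=M^2$, so its wrong-signature double logarithms cancel as well. For all $n\ge1$ we thus find
\begin{align}
 P^{(n)}_{gg}\big|_{k\ge2}&={\cal C}_n(4C_A)^{n+1}\,\frac{x^4}{1-x^2}\,\frac{\ln^{2n}x}{(2n)!}+\ldots\,,\nonumber\\
 \Delta P^{(n)}_{gg}\big|_{k\ge2}&={\cal C}_n(4C_A)^{n+1}\,\frac{x^3}{1-x^2}\,\frac{\ln^{2n}x}{(2n)!}+\ldots\,.\label{gg}
\end{align}
The first line includes the vanishing $gg$ entry of $M_2^{n+1}$.

The valence contribution $P^{\rm s}_{\rm ns}$ can be treated in the same manner. There is no $C$-odd colour-singlet gluon pair. Gluons therefore enter only at wrong signature, i.e., at even $k$, through the symmetric adjoint state of Ref.~\cite{Minamiguchi}. Their contribution is proportional to the product $M_{qg}M_{gq}$ of the unpolarized residues, which vanishes for $k\ge2$. Hence $P^{\rm s}_{\rm ns}$ has LL terms only at $x^0$.

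The remaining new case is the unpolarized matrix at $k=1$. At two loops Eq.~(\ref{rec}) gives
\begin{equation}
 w_1=\mat{w_1(2)-8\nf C_F}{-8\nf(C_F+2C_A)}{4C_F(C_F+2C_A)}{32C_A^2-8\nf C_F},
\end{equation}
in agreement with all four $x\ln^2x$ terms of the NLO matrix \cite{VMVs}. The diagonal entries at three loops are
\begin{align}
 (w_2)_{qq}&=w_2(2)-16\,\nf C_F(4C_F+3C_A)\,,\nonumber\\
 (w_2)_{gg}&=448\,C_A^3+16\,\nf\,(C_A^2-12C_AC_F-2C_F^2)\,.
\end{align}
The $\nf$ term in the first line agrees with the coefficient of $\frac1{24}x\ln^4x$ in $P^{(2)}_{\rm ps}$ \cite{VMVs}.

Here the matrices $M$ and $GM_A$ do not commute, so $\Phi$ does not drop out of Eq.~(\ref{sim}). At three loops it adds a multiple of the commutator $[M,w_1]$, which has no diagonal entries. The same pattern is known for $\Delta P_{ij}$ at $k=0$ \cite{MVVpol}. At higher orders we predict only the trace and the determinant.

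The four-loop trace is ${\rm tr}\,w_3=2\,{\rm tr}(Mw_2)+{\rm tr}\,w_1^2-8\,{\rm tr}(Gq_2)$. It requires, in addition,
\begin{align*}
 (w_2)_{qg}/M_{qg}=(w_2)_{gq}/M_{gq}&=60C_A^2+24C_AC_F-8C_F^2-16\nf C_F\,,\\
 (q_2)_{qq}&=4(C_F-2C_A)(2C_F-C_A)(2C_F-3C_A)-4\nf C_A(4C_F-3C_A)\,,\\
 (q_2)_{gg}&=16C_A^3-8\nf C_A(C_A+C_F)\,.
\end{align*}
After subtracting the non-singlet part $w_3(2)$ we obtain
\begin{align}\label{four}
 \big[P^{(3)}_{\rm ps}+P^{(3)}_{gg}\big]_{x\ln^6x}=\;&\frac{56}5\,C_A^4
 +\frac{2}{45}\,\nf\,\big(10C_A^3-181C_A^2C_F-54C_AC_F^2+4C_F^3\big)\nonumber\\
 &+\frac89\,\nf^2C_F^2\,.
\end{align}

The first term of Eq.~(\ref{four}) bears on an open question. For the $\ln^6x$ coefficient of $\Delta P^{(3)}_{gg}$ at $\nf=0$ and large $n_c$, Ref.~\cite{BER} implies $\frac{504}{45}\,n_c^4$, while the dipole evolution of Ref.~\cite{BK} gives $\frac{496}{45}\,n_c^4$. No fixed-order result has so far been used to distinguish the two \cite{APS}. By Eq.~(\ref{mirrorP}), which does not rely on either evolution equation, the same number multiplies $x\ln^6x$ in the \emph{unpolarized} function $P_{gg}^{(3)}$. It can therefore be read off from the result of Ref.~\cite{Sing4}. Our Eq.~(\ref{four}) predicts the first value.

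\section{Outlook: constraints at four and five loops}

Equations~(\ref{cat}), (\ref{closed}) and (\ref{Mk}), together with Ref.~\cite{Minamiguchi} for the $x^0$ part of $P^{\rm s}_{\rm ns}$, give the highest logarithm of the unpolarized and helicity-dependent splitting functions at all powers of $x$ and all orders. For $P_{ij}$ at $k=1$ and $\Delta P_{ij}$ at $k=0$ they fix the eigenvalues, and in all other cases the \MSb\ functions themselves.

The derivation rests on the counting rule of Section~2, which the above comparisons test through three loops. We have not compared the new four-loop coefficients with the complete expressions of Refs.~\cite{GMSY,Sing4}, as this requires expanding their computer-algebra files. They are predictions, and Eq.~(\ref{four}) is the most interesting one to check.

As stressed in Ref.~\cite{Vogt07}, leading small-$x$ logarithms do not approximate the splitting functions at collider values of $x$, and this applies to our results too. Their use lies in providing exact constraints, now at both parities of $k$, on the all-$N$ form of the polarized four-loop functions and of all five-loop functions. Going beyond LL at wrong signature will require the three-parton cuts omitted in Eq.~(\ref{unit}).

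\end{document}
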